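# Exact quantum discord for any number of orbitals in the three level Lipkin model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum discord between two sets of fermion orbitals is defined through an optimization over measurements. In the three level Lipkin model it has been obtained analytically for two orbitals and numerically for four. We solve the optimization for any number of orbitals by means of a sharp entropy inequality for fermions. This gives the discord of the Hartree-Fock (HF) state for every partition. We prove, with an explicit error bound, that the exact, projected HF (PHF) and generator coordinate (GCM) ground states have a common thermodynamic limit. We find its discord in closed form for every partition within two energy levels. For arbitrary partitions the limit differs from the HF value by at most $\ln 4$. Finally, we show that measurements generated by Thouless rotations can fail to be optimal when four orbitals are measured.

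## I. Introduction

In 1952, Wick, Wightman and Wigner observed that not every Hermitian operator can be measured: no experiment reveals the relative phase between states with even and odd numbers of fermions [1]. This parity superselection rule (PSSR) limits what can be learned about one group of orbitals by observing another. It therefore affects how the correlations of a fermion system divide into classical and quantum parts.

That division gives a way to compare many-body methods. The HF approximation gains energy by breaking symmetries, projection restores them, and the GCM mixes a continuous family of determinants [2]. The quantum discord [3] shows which quantum correlations each step keeps. Its evaluation is NP-hard in general [4].

Faba, Martín and Robledo showed that the PSSR removes the optimization for two orbitals [5]. In Ref. [6] they treated four orbitals of the three level Lipkin model, minimizing numerically over Thouless rotations. They found that HF follows the exact discord for some partitions, that it creates "fake" correlations in others, and that projection corrects this. They left open whether Thouless rotations suffice when more than two orbitals are measured. Their approach has since been applied to the single-$j$ model [7]. Related work concerns the entanglement of parity-projected coherent states [8] and the discord of two spins in a mixture of aligned states [9].

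To go beyond a few orbitals one must control collective measurements. For bosons this was done with a minimum output entropy theorem [10], and the corresponding entropy problem for qubit amplitude damping has recently been solved [11]. The optimal qubit states violate the PSSR. Moreover, the relevant fermionic quantity, the entanglement of formation, can be nonadditive already for two-mode Gaussian states [12]. Can the discord of a large set of orbitals be computed at all?

We show that it can in the Lipkin model. In Sec. II we state the entropy inequality and apply it to Slater determinants. Sec. III contains the results for the model, and Sec. IV the conclusions. The longer proofs are in the appendices.

## II. Theoretical background

Let $A$ and $B$ be disjoint sets of $L_A$ and $L_B$ orbitals, and let $C$ contain the remaining ones. Reduced states are defined by the fermion partial trace. An operator is *even* if it commutes with the number parity. A measurement allowed by the PSSR is a set $\Pi=\{\Pi_k\}$ of even positive operators on $B$ that sum to the identity. If outcome $k$ has probability $p_k$ and leaves $A$ in the state $\rho^{(A)}_k$, we write

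$$S_\Pi=\sum_k p_kS(\rho_k^{(A)}),\qquad S_{\min}=\inf_\Pi S_\Pi .$$

The quantum discord is

$$\delta(A,B)=S(\rho^{(B)})-S(\rho^{(AB)})+S_{\min}.\tag{1}$$

Our lower bounds on $S_\Pi$ hold for all allowed measurements, while our upper bounds use rank-one orthogonal projectors. The results are therefore also valid for the projective definition of Ref. [6].

A *Thouless measurement* is a measurement in the occupation basis rotated by $e^{iX}$, where $X$ is Hermitian and quadratic in the fermion operators of $B$, pairing terms included. We use the functions

$$h(x)=-x\ln x-(1-x)\ln(1-x),\qquad \varphi(a,b)=(a+b)\,h\Big(\frac{a}{a+b}\Big),$$

with $\varphi(0,0)=0$. Our main tool is proved in Appendix A.

**Theorem 1.** *Let $a_p,e_p$, $p=1,\dots,M$, be $2M$ distinct fermion modes, and let $d_p^\dagger=\sqrt{t_p}\,a_p^\dagger+\sqrt{1-t_p}\,e_p^\dagger$ with $0\le t_p\le1$. If $\rho$ is an even state supported on the Fock space of the modes $d_p$, its restriction to the modes $a_p$ satisfies*

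$$S(\rho^{(a)})\ge\sum_p\langle d_p^\dagger d_p\rangle\,h(t_p).\tag{2}$$

States with definite occupations of the $d_p$ give equality. The PSSR is needed, since a superposition of zero and one particle in a single mode can violate Eq. (2).

The proof also shows that the normalized $k$-body density matrix $\gamma_k$ of any $N$-fermion state obeys

$$S(\gamma_k)\ge\ln\binom Nk-\tfrac12\ln(8k),\qquad 1\le k\le N.\tag{3}$$

It is conjectured that the last term can be dropped [13]. Bounds of the correct order for fixed $k$ were proved in Ref. [14]. We will need Eq. (3) for $k$ of order $N$.

**Theorem 2.** *Consider a Slater determinant with orthonormal occupied orbitals $f_p$. Assume that their projections on $A$ are mutually orthogonal, and likewise on $B$. Let $x_p^A,x_p^B,x_p^C$ be the squared norms of the projections of $f_p$. Then*

$$S_{\min}=\sum_p\varphi(x_p^A,x_p^C),\qquad \delta(A,B)=\sum_p\varphi(x_p^A,x_p^B).\tag{4}$$

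*The minimum is attained by measuring occupations in any basis of $B$ in which each orbital overlaps at most one $f_p$.*

*Proof.* Following Koashi and Winter [15], we regard a measurement on $B$ as a decomposition $\rho^{(AC)}=\sum_kp_k\rho_k^{(AC)}$. Here each $\rho_k^{(AC)}$ is even.

The projections of the $f_p$ on $C$ are also mutually orthogonal. Hence their nonzero projections on $AC$, once normalized, are modes $d_p$ as in Theorem 1, with $t_p=x_p^A/(x_p^A+x_p^C)$. The state $\rho^{(AC)}$ is supported on their Fock space, so every $\rho_k^{(AC)}$ is too. Averaged over $k$, the occupation of $d_p$ is $x_p^A+x_p^C$. Averaging Eq. (2) gives $S_\Pi\ge\sum_p\varphi(x_p^A,x_p^C)$.

In the occupation measurement, each particle $p$ is independently either found in $B$ or left in $d_p$. This gives equality. Finally, $S(\rho^{(B)})=\sum_ph(x_p^B)$ and $S(\rho^{(AB)})=\sum_ph(x_p^C)$. The formula for $\delta$ follows from the identity $h(b)+\varphi(a,c)=h(c)+\varphi(a,b)$, valid when $a+b+c=1$. ∎

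## III. Three level Lipkin model

In units of the level spacing, the Hamiltonian is

$$H=K_{22}-K_{00}-\frac V2\sum_{\sigma\ne\sigma'}K_{\sigma\sigma'}^2,\qquad K_{\sigma\sigma'}=\sum_{p=1}^Nc^\dagger_{\sigma p}c_{\sigma'p},\tag{5}$$

where $\sigma=0,1,2$, $N\ge2$ and $\chi=V(N-1)>0$. We write $n_\sigma=K_{\sigma\sigma}$ and call the three orbitals with the same $p$ a *column*. As in Ref. [6], we work in the symmetric $SU(3)$ representation. It has one particle in each column and contains one state $|n_0n_1n_2\rangle$ for each choice of level populations.

The HF minima are [6]

$$|\Phi_g\rangle=\prod_p\Big(\sum_\sigma g_\sigma\sqrt{x_\sigma}\,c_{\sigma p}^\dagger\Big)|0\rangle,\qquad g=(1,\pm1,\pm1),$$

with

$$(x_0,x_1,x_2)=\begin{cases}(1,0,0),&\chi\le1,\\ \big(\frac{\chi+1}{2\chi},\frac{\chi-1}{2\chi},0\big),&1\le\chi\le3,\\ \big(\frac13+\frac1\chi,\frac13,\frac13-\frac1\chi\big),&\chi\ge3.\end{cases}\tag{6}$$

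The occupied orbitals lie in different columns, so Theorem 2 applies to every partition and every $N$:

$$\delta_{\rm HF}(A,B)=\sum_p\varphi\Big(\sum_{\sigma:(\sigma,p)\in A}x_\sigma,\sum_{\sigma:(\sigma,p)\in B}x_\sigma\Big).\tag{7}$$

The two-orbital case was found in Ref. [5].

The PHF state is the normalized projection of $|\Phi_g\rangle$ on even $n_1$ and $n_2$. We call a state of the symmetric representation *admissible* if it has definite level parities and its energy does not exceed the PHF energy.

The GCM of Ref. [6] mixes the determinants with orbital $(\cos\phi_1,\sin\phi_1\cos\phi_2,\sin\phi_1\sin\phi_2)$, keeping $\phi_1$ at its HF value. Their span is parity invariant and contains the PHF state. Thus the exact, GCM and PHF ground states, chosen with definite parities, are all admissible.

We compare them with the mixture

$$\bar\rho=\frac14\sum_g|\Phi_g\rangle\langle\Phi_g|.$$

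Its restriction to a fixed set of orbitals does not depend on $N$. We denote its discord by $\bar\delta$.

**Theorem 3.** *Let $\rho$ be admissible, let $A\cup B$ meet $n_c$ columns, and put $\xi=\frac12\|\rho^{(AB)}-\bar\rho^{(AB)}\|_1$. For all $\chi>0$,*

$$\xi\le8\sqrt{n_c}\,N^{-1/4}.\tag{8}$$

*For $\chi\ne1,3$ one also has $\xi\le C_\chi\sqrt{n_c/N}$, where $C_\chi$ depends only on $\chi$. In all cases,*

$$|\delta-\bar\delta|\le4\xi L_A\ln2+2(1+\xi)\,h\Big(\frac{\xi}{1+\xi}\Big).\tag{9}$$

The proof is in Appendix B. Convergence to a mixture of mean-field minima is a general phenomenon [16]. The estimate above is explicit, includes both critical points, and covers the approximate states as well as the exact one.

### A. Quantum discord for the $\{n_i,n_j\}$ subsystems

Suppose that $A$ and $B$ lie within two levels $i,j$. Let $m$ be the number of columns with one orbital in $A$ and one in $B$. Let $r$ be the number with both orbitals in $A$, and $s$ the number with both in $B$. Any number of further columns may contribute a single orbital. Define

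$$w=x_i+x_j,\qquad z=\frac{|x_i-x_j|}{w},\qquad P^n_k=\binom nkw^k(1-w)^{n-k},$$

with $z=1$ if $w=0$. Define also

$$\mathcal E(y)=h\Big(\frac{1+\sqrt{1-y^2}}2\Big),\qquad F_n(y)=\sum_{k=0}^nP^n_k\,\mathcal E\big(y\sqrt{1-z^{2k}}\big).$$

**Theorem 4.** *For every such partition and every $\chi>0$, the discord of the exact, GCM and PHF ground states converges, as $N\to\infty$, to*

$$\boxed{\;\bar\delta=m\,\varphi(x_i,x_j)+F_s(1)-F_{m+r+s}(1)+\sum_{l=0}^sP^s_l\,F_r(z^l).\;}\tag{10}$$

*The first term is the HF value.*

The proof is in Appendix C. The table lists the partitions studied numerically in Ref. [6]. In the numbering used there, orbitals $0,1$ share one column, orbitals $2,3$ share another, and $1,3$ belong to the upper level. We write $h_k=h\big((1+z^k)/2\big)$.

| $A$ | $B$ | $(m,r,s)$ | $\delta_{\rm HF}$ | $\bar\delta$ |
|---|---|---|---|---|
| $\{1\}$ | $\{0\}$ | $(1,0,0)$ | $wh_1$ | $0$ |
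| $\{1,3\}$ | $\{0,2\}$ | $(2,0,0)$ | $2wh_1$ | $w^2(2h_1-h_2)$ |
| $\{2,3\}$ | $\{0,1\}$ | $(0,1,1)$ | $0$ | $w^2\big[h_1-h_2+\mathcal E(z\sqrt{1-z^2})\big]$ |

For $w=1$ the last row is the two-spin problem solved in Ref. [9].

The second row is the "interaction partition" of Ref. [6]. Both of its entries are invariant under $A\leftrightarrow B$, a symmetry noticed numerically there. Since $h_2\ge h_1$ and $w\le1$, they satisfy $\bar\delta\le\delta_{\rm HF}/2$. So whenever both levels are populated, HF overestimates this discord by at least a factor of two in the limit.

For the same kind of partition on $m$ columns, Eq. (10) gives

$$\delta_{\rm HF}-\bar\delta=\sum_{k=0}^mP^m_kh_k .\tag{11}$$

This is the exact amount of fake correlation. It is the whole HF discord for $m=1$. When both levels are populated it tends to $\ln2$ as $m\to\infty$, while $\delta_{\rm HF}$ grows linearly.

### B. Quantum discord for general and macroscopic partitions

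Let $D$ be the number of distinct HF minima. It equals $1$ for $\chi\le1$, $2$ for $1<\chi\le3$, and $4$ for $\chi>3$.

**Theorem 5.** *(a) For arbitrary disjoint sets $A$ and $B$, $|\bar\delta-\delta_{\rm HF}|\le\ln D$.*

*(b) If $A$ and $B$ are the complete levels $i$ and $j$, every admissible state has $\delta=N\varphi(x_i,x_j)+O(\sqrt N\ln N)$, uniformly in $\chi$.*

*Proof of (a).* The conditional entropy of an equal mixture of $D$ states exceeds the average of their conditional entropies by an amount in $[0,\ln D]$. This applies to $S(\rho^{(AB)})-S(\rho^{(B)})$ and to each $S_\Pi$. It also applies to $S_{\min}$, because the same occupation measurement is optimal for every $\Phi_g$. By Eq. (1), $\bar\delta-\delta_{\rm HF}$ is a difference of two numbers in $[0,\ln D]$. ∎

Part (b) is proved in Appendix B. Equation (11) shows that the constant in (a) is sharp for $1<\chi\le3$.

### C. Quantum discord beyond Thouless rotations

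By Theorem 2, Thouless measurements always suffice for the HF state. This changes when the symmetry is restored.

**Theorem 6.** *Consider $\bar\rho$ and a partition within two levels.*

*(a) If $L_B\le3$, some Thouless measurement is optimal.*

*(b) Let $\chi>3$, $L_B=4$, $s=2$ and $r\ge1$. Then the minimum of $S_\Pi$ over Thouless measurements is strictly larger than $S_{\min}$. The value $S_{\min}$ is reached once two-body terms are allowed in the generator $X$.*

*For fixed $\chi$ and partition, the strict inequality in (b) also holds for every admissible state when $N$ is large enough.*

This answers the question raised in Ref. [6]. The proof is in Appendix D.

## IV. Discussion and conclusions

Equations (7) and (10) replace the numerical optimization by closed formulas for subsystems of any size. They also make precise the redistribution of correlations described in Ref. [6]. Symmetry restoration removes the discord of a single split column and creates discord between different columns. Its total effect in the thermodynamic limit is bounded by the logarithm of the number of HF minima. It is therefore of leading order for small partitions, whereas HF gives the correct extensive discord between complete levels.

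For the exact, GCM and PHF states, our closed formulas concern the limit $N\to\infty$. The constants in Theorem 3 are too large to be useful at small $N$. For $\chi\le3$ level 2 is empty in $\bar\rho$, so Eq. (10) covers every partition. For $\chi>3$, partitions involving all three levels are determined here only to within $\ln4$.

Theorems 1 and 2 make no use of the Lipkin Hamiltonian. They apply to any number of levels and to other determinants with the stated orthogonality property.

## Appendix A: The entropy inequality

**Step 1: purity at fixed particle numbers.** Consider modes grouped in blocks, with a common value $t_p$ in block $p$. Let $|\psi\rangle=\Psi(d^\dagger)|0\rangle$ be normalized and have exactly $N_p$ particles in block $p$. We keep the polynomial $\Psi$ fixed, let $t=(t_p)$ vary, and call $\rho_t$ the reduced state of the $a$ modes.

We use two replicas with an antiperiodic exchange, a device familiar from free fermion fields [17]. For a one-particle operator $J$, let $\Lambda(J)$ act as $J$ on every particle. Introduce primed copies of all modes. Let $J$ send $a^\dagger\to a'^\dagger$ and $a'^\dagger\to-a^\dagger$, and leave $e,e'$ fixed. For ordered products over index sets $S,T$,

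$$\Lambda(J)\,a_S^\dagger a_T'^\dagger|0\rangle=(-1)^{|T|+|S||T|}\,a_T^\dagger a_S'^\dagger|0\rangle .$$

The sign is $+1$ when $|S|$ and $|T|$ have equal parity. Since $\rho_t$ is even, only these terms contribute to ${\rm Tr}[(\rho_t\otimes\rho_t)\Lambda(J)]$. Therefore

$${\rm Tr}\,\rho_t^2=\langle\psi,\psi'|\Lambda(J)|\psi,\psi'\rangle .$$

The vector $|\psi,\psi'\rangle$ contains only the modes $d,d'$, so $J$ may be replaced by its compression to them. On each pair $(d,d')$ in block $p$ the compression is

$$\begin{pmatrix}1-t_p&-t_p\\ t_p&1-t_p\end{pmatrix}.$$

This is a rotation multiplied by $[t_p^2+(1-t_p)^2]^{1/2}$. The rotation acts unitarily on Fock space, and the two replicas together have $2N_p$ particles in block $p$. Hence

$${\rm Tr}\,\rho_t^2\le\prod_p\big[t_p^2+(1-t_p)^2\big]^{N_p}.\tag{A1}$$

**Step 2: from purity to entropy.** For $k=(k_p)$, let $\psi_k$ be the component of $\Psi(a^\dagger+e^\dagger)|0\rangle$ with $k_p$ particles in the $a$ modes of block $p$. Put $\Gamma_k={\rm Tr}_e|\psi_k\rangle\langle\psi_k|$, which does not depend on $t$. Different $k$ have different particle numbers in the $e$ modes, so

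$$\rho_t=\bigoplus_k\omega_k(t)\,\Gamma_k,\qquad \omega_k(t)=\prod_pt_p^{k_p}(1-t_p)^{N_p-k_p}.$$

We apply Eq. (A1) at the auxiliary values $\tilde t_p=\sqrt{t_p}/(\sqrt{t_p}+\sqrt{1-t_p})$. They satisfy

$$\omega_k(\tilde t)^2=\omega_k(t)\prod_p\big[\tilde t_p^2+(1-\tilde t_p)^2\big]^{N_p},$$

and therefore

$$\sum_k\omega_k(t)\,{\rm Tr}\,\Gamma_k^2\le1=\sum_k\omega_k(t)\,{\rm Tr}\,\Gamma_k .\tag{A2}$$

The entropy is

$$S(\rho_t)=-\sum_k\omega_k({\rm Tr}\,\Gamma_k)\ln\omega_k-\sum_k\omega_k\,{\rm Tr}(\Gamma_k\ln\Gamma_k).$$

The mean of $k_p$ is $t_pN_p$, so the first term equals $\sum_pN_ph(t_p)$. The second is nonnegative, by $-x\ln x\ge x-x^2$ and Eq. (A2). Thus

$$S(\rho_t)\ge\sum_pN_p\,h(t_p).\tag{A3}$$

**Step 3: general even states.** Because $\rho$ is even, its $n$-fold product is a fermion state whose restriction to the $a$ modes is $(\rho^{(a)})^{\otimes n}$. Let block $p$ consist of the $n$ copies of mode $p$, and let $\hat N_p$ count the particles in its $a$ and $e$ modes.

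Average the product state over the $(n+1)^M$ unitaries $\exp(i\sum_p\theta_p\hat N_p)$, where each $\theta_p$ is a multiple of $2\pi/(n+1)$. The result is a mixture of vectors with definite $N_p$. By concavity and Eq. (A3), its entropy on the $a$ modes is at least $n\sum_p\langle d_p^\dagger d_p\rangle h(t_p)$.

On the other hand, its restriction to the $a$ modes is an average of $(n+1)^M$ unitary conjugates of $(\rho^{(a)})^{\otimes n}$. That entropy is therefore at most $nS(\rho^{(a)})+M\ln(n+1)$. Dividing by $n$ and letting $n\to\infty$ proves Theorem 1. ∎

**Proof of Eq. (3).** By concavity it suffices to treat pure states, and $k=N$ is trivial. For a single block, $\Gamma_k=\binom Nk\gamma_k$. Keep one term of Eq. (A2) and set $t=k/N$. The standard Stirling bound on binomial coefficients gives

$${\rm Tr}\,\Gamma_k^2\le e^{Nh(k/N)}\le\sqrt{8k(1-k/N)}\,\binom Nk .$$

Now use $S(\gamma_k)\ge-\ln{\rm Tr}\,\gamma_k^2$. ∎

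## Appendix B: Reduced density matrices of the exact, GCM and PHF ground states

### 1. Energy estimate

With one fermion per column, the reduced state of $n_c$ columns is that of $n_c$ qutrits. In the symmetric representation $K_{\sigma\sigma'}=b_\sigma^\dagger b_{\sigma'}$ for three boson modes $b_\sigma$. Put $Q=\sum_\sigma b_\sigma^2$ and

$$\mathcal L^2=-\sum_{\sigma<\sigma'}(K_{\sigma\sigma'}-K_{\sigma'\sigma})^2\ge0 .$$

The boson commutation relations give

$$\mathcal L^2=N(N+2)-\sum_\sigma n_\sigma^2-\sum_{\sigma\ne\sigma'}K_{\sigma\sigma'}^2=N(N+1)-Q^\dagger Q=(N+2)(N+3)-QQ^\dagger .$$

The level energies are $\sigma-1$. Equation (6) satisfies $\sigma-1+\chi x_\sigma=\mu+\nu_\sigma$ for a constant $\mu$, where

$$\nu=(0,\,1-\chi,\,2-\chi),\qquad \nu=\big(0,\,0,\,\tfrac{3-\chi}2\big),\qquad \nu=0$$

in the three regimes. In each case $\nu_\sigma\ge0$ and $\nu_\sigma x_\sigma=0$. Completing squares in Eq. (5),

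$$H={\rm const}+\frac V2W+\sum_\sigma\nu_\sigma n_\sigma,\qquad W=\mathcal L^2+\sum_\sigma\big(n_\sigma-(N-1)x_\sigma\big)^2 .$$

In the HF state $\langle Q^\dagger Q\rangle=N(N-1)$, so $\langle\mathcal L^2\rangle=2N$. The populations are multinomial, so the second part of $W$ has mean $N(1-|x|^2)+|x|^2\le N$. Hence $\langle W\rangle_{\rm HF}\le3N$.

The squared norm of the parity projection of the HF state is

$$\tfrac14\big[1+(1-2x_1)^N+(1-2x_2)^N+(2x_0-1)^N\big]\ge\tfrac14,$$

because $x_0\ge x_1\ge x_2$. Since $W\ge0$ commutes with the parities, $\langle W\rangle_{\rm PHF}\le12N$. The term $\sum_\sigma\nu_\sigma n_\sigma$ vanishes on the PHF state. Every admissible state $\psi$ therefore satisfies

$$\langle W\rangle\le12N,\qquad\sum_\sigma\nu_\sigma\langle n_\sigma\rangle\le6VN\le12\chi .\tag{B1}$$

### 2. Proof of Theorem 3

Let $\mathbb E$ denote the average over unit vectors $v\in\mathbb C^3$ with density $\binom{N+2}2|\langle v^{\otimes N}|\psi\rangle|^2$ relative to the uniform probability measure. The quantitative de Finetti theorem [18] states, in dimension three, that the reduced state of $n_c$ columns obeys

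$$\tfrac12\big\|\rho_{n_c}-\mathbb E\,|v\rangle\langle v|^{\otimes n_c}\big\|_1\le 6n_c/N.\tag{B2}$$

We show that $v$ is close to an HF orbital. Write $v\cdot v=\sum_\sigma v_\sigma^2$. The coherent-state resolution of the identity for $N+2$ bosons gives $\langle QQ^\dagger\rangle=(N+3)(N+4)\,\mathbb E|v\cdot v|^2$. Hence

$$\mathbb E\big[1-|v\cdot v|^2\big]=\frac{2(N+3)+\langle\mathcal L^2\rangle}{(N+3)(N+4)}\le\frac{14}N .$$

Put $y_\sigma=|v_\sigma|^2$. After integration over phases, the law of $y$ is a mixture of Dirichlet laws with parameters $n_\sigma+1$ and weights $|\langle n_0n_1n_2|\psi\rangle|^2$. Each has mean $(n_\sigma+1)/(N+3)$ and total variance at most $1/(N+4)$. Moreover,

$$n_\sigma+1-(N+3)x_\sigma=[n_\sigma-(N-1)x_\sigma]+(1-4x_\sigma),\qquad\sum_\sigma(1-4x_\sigma)^2\le11 .$$

With Eq. (B1) this yields

$$\mathbb E|y-x|^2\le\frac1{N+4}+\frac{24N+22}{(N+3)^2}\le\frac{25}N .$$

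Choose the phase of $v$ so that $v\cdot v\ge0$. Then $2|{\rm Im}\,v|^2=1-|v\cdot v|$. Let $g_\sigma$ be the sign of ${\rm Re}\,v_\sigma$; an overall sign is irrelevant. With square roots and products taken componentwise,

$$|v-g\sqrt y|^2\le2|{\rm Im}\,v|^2\le1-|v\cdot v|^2,\qquad|\sqrt y-\sqrt x|^2\le\sqrt3\,|y-x| .$$

It follows that

$$\mathbb E|v-g\sqrt x|\le\sqrt{14/N}+3N^{-1/4}\le7N^{-1/4}.$$

The trace distance between the $n_c$-fold products of unit vectors $u$ and $v$ is at most $\sqrt{n_c}\,|u-v|$. By Eq. (B2), $\rho_{n_c}$ is within $6n_c/N+7\sqrt{n_c}N^{-1/4}$ of some mixture of reduced HF states. Averaging over the parity transformations leaves $\rho_{n_c}$ fixed, makes that mixture uniform, and does not increase the distance. Equation (8) is trivial unless $\sqrt{n_c}N^{-1/4}\le1/8$, and in that case $6n_c/N\le\sqrt{n_c}N^{-1/4}$. This proves Eq. (8).

Now let $\chi\ne1,3$. If $x_\sigma>0$, then $(\sqrt{y_\sigma}-\sqrt{x_\sigma})^2\le(y_\sigma-x_\sigma)^2/x_\sigma$. If $x_\sigma=0$, then $\nu_\sigma>0$, and Eq. (B1) gives $\mathbb Ey_\sigma=O(1/N)$. So $\mathbb E|\sqrt y-\sqrt x|^2=O(1/N)$, which gives the improved rate.

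Finally, suppose two states are at trace distance at most $\xi$. Their conditional entropies of a system of dimension $d_A$ differ by at most [19]

$$2\xi\ln d_A+(1+\xi)\,h\big(\xi/(1+\xi)\big).$$

Apply this with $d_A=2^{L_A}$, both to $S(\rho^{(AB)})-S(\rho^{(B)})$ and to $S_\Pi$. The second bound is uniform in $\Pi$, so Eq. (9) follows. ∎

### 3. Proof of Theorem 5(b)

Here $A,B,C$ are the three complete levels. Brackets denote averages over their populations $n_A,n_B,n_C$ in $\psi$. The states $\rho^{(B)}$ and $\rho^{(C)}$ are diagonal, and uniform at each particle number. Thus

$$S(\rho^{(B)})-S(\rho^{(AB)})=\Big\langle\ln\binom N{n_B}-\ln\binom N{n_C}\Big\rangle+O(\ln N).$$

Measuring the occupations of $B$ gives $S_\Pi\le\big\langle\ln\binom{n_A+n_C}{n_A}\big\rangle+\ln(N+1)$.

For the lower bound, refine any measurement into even rank-one elements, which does not increase $S_\Pi$. The conditional states of $AC$ are then pure. Measuring $n_A$ and $n_C$ locally does not increase their average entanglement.

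Each state $|n_0n_1n_2\rangle$ is proportional to a fixed-population component of $\prod_p(c_{0p}^\dagger+c_{1p}^\dagger+c_{2p}^\dagger)|0\rangle$. Each resulting vector is therefore proportional to some $\psi_k$ of Appendix A, with one block, $n_A+n_C$ particles and $k=n_A$. Equation (3) gives

$$S_\Pi\ge\Big\langle\ln\binom{n_A+n_C}{n_A}\Big\rangle-\tfrac12\ln(8N).$$

Combining the binomial coefficients and using Stirling's formula,

$$\delta=\Big\langle\ln\binom{n_A+n_B}{n_A}\Big\rangle+O(\ln N)=N\big\langle\varphi(n_i/N,n_j/N)\big\rangle+O(\ln N).$$

Equation (B1) gives $\langle|n_\sigma/N-x_\sigma|\rangle=O(N^{-1/2})$. The function $\varphi$ is a signed sum of three terms $-x\ln x$, which have the concave modulus of continuity $u(1-\ln u)$ on $[0,1]$. Jensen's inequality completes the proof. ∎

## Appendix C: Derivation for the $\{n_i,n_j\}$ subsystems

By Theorem 3, it remains to compute the discord of $\bar\rho$. If $z=1$, the state $\bar\rho^{(AB)}$ is a diagonal product and both sides of Eq. (10) vanish. Otherwise Eq. (6) gives $0<z<1$, and we may take $x_i>x_j>0$.

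In an HF state the two orbitals of a column are in one of the states

$$\eta_\pm=(1-w)|0\rangle\langle0|+w|f_\pm\rangle\langle f_\pm|,\qquad|f_\pm\rangle=\frac{\sqrt{x_i}\,c_i^\dagger\pm\sqrt{x_j}\,c_j^\dagger}{\sqrt w}|0\rangle,$$

where $\langle f_+|f_-\rangle=z$.

A column that contributes a single orbital gives an uncorrelated even factor, independent of the sign. In $A$, such a factor adds the same constant to $S_{\min}$ and to $S(\rho^{(AB)})$. In $B$, it can be absorbed into the measurement. It may thus be dropped, and

$$\bar\rho^{(AB)}=\frac12\sum_{g=\pm}\eta_g^{\otimes r}\otimes\eta_g^{\otimes m}\otimes\eta_g^{\otimes s}.$$

The three factors live on $A_2$, $A_1B_1$ and $B_2$, where $A=A_1A_2$ and $B=B_1B_2$.

**Entropies.** A mixture of $\eta_+^{\otimes n}$ and $\eta_-^{\otimes n}$ is block diagonal in the set $T$ of occupied columns. In each block it mixes two determinants $\Phi^T_\pm$ with overlap $z^{|T|}$. Diagonalizing these rank-two blocks gives

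$$S\big(q\eta_+^{\otimes n}+(1-q)\eta_-^{\otimes n}\big)=nh(w)+F_n\big(2\sqrt{q(1-q)}\big).\tag{C1}$$

The state of $B_1$ does not depend on $g$. Hence

$$S(\bar\rho^{(B)})-S(\bar\rho^{(AB)})=S(\bar\rho^{(B_1)})-(m+r)h(w)+F_s(1)-F_{m+r+s}(1).\tag{C2}$$

**Splitting the minimization.** Let $S_1$ be the value of $S_{\min}$ for $\eta_g^{\otimes m}$ on $A_1B_1$, and $S_2$ its value for $\bar\rho^{(A_2B_2)}$. We show that $S_{\min}=S_1+S_2$, adapting an additivity argument for separable states [20].

Outcome $k$ leaves $A$ in a state $\sum_gp(g|k)\,\eta_g^{\otimes r}\otimes\tau_{gk}$, where $\tau_{gk}$ is a state of $A_1$. Concavity of the conditional entropy of $A_1$ given $A_2$ implies

$$S(\rho_k^{(A)})\ge S(\rho_k^{(A_2)})+\sum_gp(g|k)S(\tau_{gk}).$$

For fixed $g$, the $\tau_{gk}$ arise from the even measurement ${\rm Tr}_{B_2}(\Pi_k\eta_g^{\otimes s})$ on $B_1$. The states $\rho_k^{(A_2)}$ arise from the even measurement ${\rm Tr}_{B_1}(\Pi_k\bar\rho^{(B_1)})$ on $B_2$. Averaging over $k$ gives $S_\Pi\ge S_1+S_2$.

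Conversely, the occupation measurement on $B_1$ attains $S_1$, and neither its probabilities nor its conditional states depend on $g$. Combining it with an optimal measurement on $B_2$ gives equality. By Theorem 2,

$$S(\bar\rho^{(B_1)})-mh(w)+S_1=m\,\varphi(x_i,x_j).\tag{C3}$$

**The value of $S_2$.** The function $\mathcal E$ is increasing and convex [21]. It is analytic on $(0,1)$ and not linear, so both properties are strict. For $r\ge1$ the same holds for $F_r$.

Given a measurement on $B_2$, first record the set $T$ of occupied columns. This leaves the statistics of $k$ unchanged, and by concavity it does not increase the conditional entropy. The size $l=|T|$ has distribution $P^s_l$, independently of $g$.

Let $q_{kT}$ be the posterior probability of $g=+$, and put $y_{kT}=2\sqrt{q_{kT}(1-q_{kT})}$. The usual fidelity estimate [22] gives

$$\sum_kp(k|T)\,y_{kT}=\sum_k\sqrt{\langle\Phi_+^T|\Pi_k|\Phi_+^T\rangle\langle\Phi_-^T|\Pi_k|\Phi_-^T\rangle}\ge\sum_k|\langle\Phi_+^T|\Pi_k|\Phi_-^T\rangle|\ge z^l.\tag{C4}$$

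Equation (C1) and Jensen's inequality now yield

$$S_2\ge rh(w)+\sum_lP_l^sF_r(z^l).\tag{C5}$$

To attain this bound, define $\theta_l\in(0,\pi/4]$ by $\sin2\theta_l=z^l$. For $l\ge1$ there are orthonormal vectors $u_\pm^T$, the Helstrom basis [22], such that

$$\Phi^T_\pm=\cos\theta_l\,u^T_\pm+\sin\theta_l\,u^T_\mp .$$

Take these vectors for all nonempty $T$, add the vacuum, and complete them to an orthonormal basis of states with definite particle number. Every outcome that occurs then has $y_{kT}=z^l$, so Eq. (C5) is an equality. Adding $S_1+S_2$ to Eq. (C2) and using Eq. (C3) proves Eq. (10). ∎

## Appendix D: Thouless rotations and the optimal measurement

If $L_B\le3$, then $s\le1$. The optimal measurement of Appendix C only requires a rotation of the two orbitals within at most one column. This proves Theorem 6(a).

In case (b) we have $m=0$, $0<w<1$ and $0<z<1$. Label the columns of $B$ by $1,2$. All four sets $T$ occur with positive probability. Suppose that a Thouless basis $\{v\}$ attains Eq. (C5).

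**Equality conditions.** Equality in Jensen's inequality forces $y_{vT}=z^{|T|}$ whenever $(v,T)$ occurs. Equality in Eq. (C4) forces $\langle\Phi_+^T|v\rangle\langle v|\Phi_-^T\rangle\ge0$. Hence, for each $v$ and $T$, either both amplitudes vanish or

$$\lambda_{vT}:=\frac{\langle v|\Phi_-^T\rangle}{\langle v|\Phi_+^T\rangle}\in\{\tan\theta_{|T|},\cot\theta_{|T|}\}.\tag{D1}$$

The entropy (C1) is strictly concave in $q$, and recording $T$ must not lower it. So $q_{vT}=1/(1+\lambda_{vT}^2)$ is the same for all $T$ that occur with $v$. Since $\pi/4=\theta_0>\theta_1>\theta_2>0$, a basis vector that overlaps the vacuum is orthogonal to both $\Phi_\pm:=\Phi_\pm^{\{1,2\}}$.

**The vacuum is a basis vector.** The even Fock space of four modes carries the symmetric bilinear form

$$\mathcal B(\alpha,\beta)=\sum_{|S|\ \rm even}\epsilon_S\,\alpha_S\,\beta_{S^c},\qquad\epsilon_S=\epsilon_{S^c}=\pm1 .$$

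It is the top coefficient of $\tilde\alpha\wedge\beta$, where the tilde reverses the order of the creation operators. This form is invariant under ${\rm Spin}(8)$ [23]. It therefore has the same expression, up to an overall phase, in every Thouless basis. In particular, the eight even basis vectors form four complementary pairs.

We have $\mathcal B(\alpha,\alpha)=0$ when $\alpha$ is the vacuum or $\Phi_\pm$. Also $\mathcal B(\Phi_+,\Phi_-)\ne0$, because the four occupied orbitals are linearly independent.

Suppose that the vacuum overlaps at least two pairs. Each such pair contains a vector orthogonal to both $\Phi_\pm$, so it contributes nothing to the values of $\mathcal B$ on $\Phi_\pm$. At most two pairs remain.

For the remaining pair $k$, let $\pi_k$ be the signed product of the two components of $\Phi_+$, with $\pi_k=0$ for a missing pair. Let $\lambda_k,\lambda_k'\in\{\tan\theta_2,\cot\theta_2\}$ be the two ratios (D1), chosen arbitrarily when undefined. The three values of $\mathcal B$ give

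$$\pi_1+\pi_2=0,\qquad\pi_1\lambda_1\lambda_1'+\pi_2\lambda_2\lambda_2'=0,\qquad\pi_1(\lambda_1+\lambda_1')+\pi_2(\lambda_2+\lambda_2')\ne0 .$$

The first and third relations give $\pi_1=-\pi_2\ne0$. The second then gives $\lambda_1\lambda_1'=\lambda_2\lambda_2'$. For two numbers in $\{\tan\theta_2,\cot\theta_2\}$ the product determines the sum, which contradicts the third relation.

The vacuum thus lies in the span of one pair. Since $\mathcal B$ vanishes on it, one of its two components is zero. It is therefore a basis vector, up to a phase.

**Contradiction.** For each quasiparticle mode, either the annihilation operator or its adjoint now annihilates the vacuum. The basis therefore consists of the Slater determinants built from four orthonormal orbitals.

Let $\mathcal H_\pm={\rm span}\{u_\pm^{\{1\}},u_\pm^{\{2\}}\}$. For a one-particle basis vector $v$, the ratio $\tan\theta_1$ in column $p$ means $\langle v|u_-^{\{p\}}\rangle=0$. The ratio $\cot\theta_1$ means $\langle v|u_+^{\{p\}}\rangle=0$. The ratio is the same in every column that $v$ overlaps, so each of the four orbitals lies in $\mathcal H_+$ or in $\mathcal H_-$.

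Consequently $\mathcal H_+\wedge\mathcal H_-$ is spanned by basis vectors. But $\Phi_+$ and $\Phi_-$ have the same nonzero projection on this space, namely

$$\cos\theta_1\sin\theta_1\big(u_+^{\{1\}}\wedge u_-^{\{2\}}+u_-^{\{1\}}\wedge u_+^{\{2\}}\big).$$

Some basis vector then has ratio $1$ for $T=\{1,2\}$, contradicting Eq. (D1).

No Thouless measurement attains $S_{\min}$. These measurements form a compact set, so the gap is strictly positive. The continuity bound on $S_\Pi$ in Appendix B is uniform in $\Pi$, so the gap persists for admissible states at large $N$.

Finally, the optimal basis of Appendix C conserves particle number, and $B$ holds at most two particles. A one-body term can generate any unitary on the one-particle sector. A two-body term can then give the generator any prescribed Hermitian block on the two-particle sector. These terms therefore suffice to reach $S_{\min}$. ∎
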